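# Frequent hypercyclicity of composition operators: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart, Darji and Pires characterized the topologically transitive composition operators on admissible Banach function spaces. We characterize the frequently hypercyclic ones in the same generality, with no assumption of invertibility, dissipativity or bounded distortion. For these operators, reiterative, 𝒰-frequent and frequent hypercyclicity coincide, and they are equivalent to the existence of an ergodic measure with full support. The same holds for all weighted composition operators on separable Banach function spaces not containing $c_0$. In particular, every hypercyclic odometer is frequently hypercyclic, and so is every chaotic weighted composition operator. We also construct a frequently hypercyclic composition operator on $L^p$ that is not chaotic.

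## 1. Introduction

### 1.1. Setting

Throughout, $(X,\mathcal B,\mu)$ is a σ-finite measure space with $\mu\neq0$. The map $f:X\to X$ is measurable and nonsingular, that is, $f_*\mu\ll\mu$. Identities between functions, sets and σ-algebras are understood modulo null sets. A set $A$ is *invariant* if $f^{-1}(A)=A$. The unit circle is $\mathbb T$.

A *Banach function space* is a real or complex Banach space $\mathcal X\subset L^0(\mu)$ that contains a strictly positive function and is solid: if $|\psi|\le|\varphi|$ and $\varphi\in\mathcal X$, then $\psi\in\mathcal X$ and $\|\psi\|\le\|\varphi\|$. We always assume that $\mathcal X$ is separable, as it must be if a dense orbit exists. We write $\mathcal X_{\mathbb C}$ for the space of complex functions $\varphi$ with $|\varphi|\in\mathcal X$.

Following [1], $\mathcal X$ is *admissible* if:

- (H1) $\chi_A\in\mathcal X$ whenever $\mu(A)<\infty$;
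- (H2) these functions span a dense subspace;
- (H3) $\mu\{|\psi|\ge1\}\to0$ as $\|\psi\|\to0$;
- (H4) $\|\chi_A\|\to0$ as $\mu(A)\to0$.

We study bounded operators on $\mathcal X$ of the form
$$T\varphi=w\cdot(\varphi\circ f),$$
where $w$ is a measurable scalar function. When $w=1$ we write $T=T_f$.

The operator $T$ is *frequently hypercyclic* if there is a vector $\varphi$ such that $\{n:T^n\varphi\in V\}$ has positive lower density for every nonempty open set $V$. Using upper density or upper Banach density instead defines *𝒰-frequent* or *reiterative* hypercyclicity, respectively. The operator is *chaotic* if it is topologically transitive and its periodic vectors are dense.

### 1.2. Previous results

The main theorem of Bayart, Darji and Pires [1] says that $T_f$ is topologically transitive on an admissible space if and only if the following holds.

> **(A2)** $f^{-1}(\mathcal B)=\mathcal B$, and for every $\varepsilon>0$ and every $A$ of finite measure there are $k\ge1$ and measurable sets $B\subset A$ and $C\supset f^k(B)$ such that $\mu(A\setminus B)$, $\mu(f^{-k}B)$ and $\mu(C)$ are less than $\varepsilon$.

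Gomes and Grosse-Erdmann [14] weakened the assumptions on the space and showed that transitivity implies topological weak mixing. Choe and Ju [10] characterized $\mathcal F$-transitivity for Furstenberg families $\mathcal F$.

For frequent hypercyclicity, the best results known to us concern special classes.

- **Weighted shifts.** Bayart and Ruzsa [5] proved that frequent hypercyclicity, 𝒰-frequent hypercyclicity and chaos coincide on $\ell^p$. Bès, Menet, Peris and Puig [7] added reiterative hypercyclicity. Charpentier, Grosse-Erdmann and Menet [9] extended the Bayart–Ruzsa theorem to spaces with a boundedly complete unconditional basis.
- **Dissipative maps.** Darji and Pires [12] characterized frequent hypercyclicity on $L^p$ for bijective dissipative maps *of bounded distortion*. Weighted versions of the dissipative theory appear in [6].
- **Conservative maps.** Odometers were studied in [8] and [11]. Bayart and Matheron [4] gave *sufficient* conditions for frequent and 𝒰-frequent hypercyclicity, and applied them to odometers and related translations.

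### 1.3. New results

An *eigenfunction of $f$* is a bounded measurable $e:X\to\mathbb C$ such that $e\circ f=\alpha e$ for some $\alpha\in\mathbb T$. A *unimodular eigenvector of $T$* is an eigenvector in $\mathcal X_{\mathbb C}$ whose eigenvalue lies in $\mathbb T$. Consider three conditions.

> **(S)** There are a nowhere vanishing $h\in\mathcal X_{\mathbb C}$, a countable partition $(X_k)$ of $X$ into invariant sets, and numbers $\lambda_k\in\mathbb T$ such that $Th=\lambda_kh$ on $X_k$.
>
> **(K)** The eigenfunctions of $f$ generate $\mathcal B$.
>
> **(N)** There is no $f$-invariant probability measure absolutely continuous with respect to $\mu$.

If $w\ge0$, passing to $|h|$ shows that (S) just says that $T$ has a strictly positive fixed vector.

For $T_f$ on an admissible space, (S) says that *$X$ is a countable union of invariant sets of finite measure*. Indeed, the invariant sets $\{|h|>1/k\}$ have finite measure by (H2) and (H3). Conversely, one can sum small positive multiples of the indicators of such sets.

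**Theorem 1.1.** *Let $T\varphi=w\cdot(\varphi\circ f)$ be bounded on a separable Banach function space $\mathcal X$. Assume one of the following:*

- **(I)** *$\mathcal X$ is admissible and $w=1$;*
- **(II)** *$\mathcal X$ contains no isomorphic copy of $c_0$.*

*Then the following are equivalent.*

- (a) *$T$ is reiteratively hypercyclic.*
- (b) *$T$ is 𝒰-frequently hypercyclic.*
- (c) *$T$ is frequently hypercyclic.*
- (d) *$T$ has an ergodic invariant Borel probability measure with full support.*
- (e) *$T$ is topologically transitive and its unimodular eigenvectors span a dense subspace of $\mathcal X_{\mathbb C}$.*
- (f) *Conditions* (S), (K) *and* (N) *hold.*

*The implications* (e)⇔(f)⇒(d) *hold without* (I) *or* (II).

Case (I) is the setting of [1]. There the proof also shows that $T_f$ is frequently hypercyclic exactly when (A2), (S) and (K) hold. Case (II) includes every weighted composition operator on a separable $L^p$, $1\le p<\infty$.

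Some hypothesis such as (I) or (II) is necessary. For weighted shifts on $c_0$, each of the implications (a)⇒(b), (b)⇒(c) and (c)⇒(e) fails; see [7], [5] and [3], respectively.

**Corollary 1.2.** *A chaotic weighted composition operator on any separable Banach function space is frequently hypercyclic. Under* (I) *or* (II), *if $T$ is invertible and frequently hypercyclic, then so is $T^{-1}$.*

Both statements fail for general operators, by results of Menet [20, 21].

**Corollary 1.3.** *Assume* (I) *or* (II). *Suppose that $f$ has a measurable nonsingular inverse and is dissipative, meaning that $X=\bigsqcup_{n\in\mathbb Z}f^n(W)$ for some $W\in\mathcal B$. Then $T$ is frequently hypercyclic if and only if it is chaotic.*

This removes the bounded distortion hypothesis from the theorem of Darji and Pires.

**Corollary 1.4.** *Let $X$ be a compact metrizable abelian group, $\mu$ a Borel probability measure, and $f(x)=x+a$. Suppose that $T_f$ is bounded on an admissible space. Then $T_f$ is frequently hypercyclic if and only if it is topologically transitive. If $a$ generates a dense subgroup, this happens exactly when $\mu$ is singular to Haar measure.*

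*In particular, consider the odometer on $\prod_i\{0,\dots,m_i-1\}$ with $\mu=\bigotimes_i\mu_i$, where all $\mu_i(j)>0$. Both properties are then equivalent to*
$$\prod_{i=1}^\infty\ \sum_{j=0}^{m_i-1}\sqrt{\mu_i(j)/m_i}=0 .$$

Thus the transitive, non-mixing odometer of [1, §3.3] is frequently hypercyclic.

### 1.4. Plan and sources of the method

The implication (d)⇒(c) follows from Birkhoff's theorem, as in [2], and (c)⇒(b)⇒(a) is trivial. Sections 3 and 4 prove (a)⇒(e)⇒(f). Section 5 proves that (f) implies (d) and (e). Sections 6 and 7 contain the corollaries and examples.

We build on three existing ideas.

- Averaging along return times to produce invariant objects is used by Grivaux and Matheron [16] and by Grivaux and López-Martínez [15].
- Extracting eigenvectors from invariant measures goes back to Flytzanis [13].
- Periodic orbits that spend most of their time near $0$ are used in [16, 17] to build ergodic measures. Periodic vectors also underlie the criteria of [4].

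The main new steps are the domination estimate of Lemma 3.1 and the construction of Section 5. That construction obtains an ergodic measure from the mutual singularity of two measures on a compact model of $f$.

## 2. Preliminaries

Let $\nu$ denote a probability measure equivalent to $\mu$. We use four standard facts.

**(F1)** *Convergence in $\mathcal X$ implies convergence in measure for every finite measure absolutely continuous with respect to $\mu$.*

Indeed, if $\sum\|\varphi_n\|<\infty$, then $\sum|\varphi_n|$ converges in $\mathcal X$ and dominates its partial sums. Hence $\varphi_n\to0$ a.e.

**(F2)** *If $|\varphi_n|\le\psi\in\mathcal X$ and $\varphi_n\to0$ in $\nu$-measure, then $\|\varphi_n\|\to0$.*

This holds because a separable σ-order complete Banach lattice has order continuous norm [19, Proposition 1.a.7].

**(F3)** *$L^1(\nu)$ is separable.*

To see this, apply (F1) to the separable set $\{\psi\chi_A:A\in\mathcal B\}$, where $\psi\in\mathcal X$ is strictly positive.

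**(F4)** *Under* (II), *if $(\psi_j)$ is a norm-bounded sequence of nonnegative functions, then $\liminf\psi_j\in\mathcal X$.*

Indeed, in a Banach lattice without $c_0$, every norm-bounded increasing sequence converges [19, Theorem 1.c.4]. Apply this to $\inf_{j\ge n}\psi_j$.

Define $P\varphi=|w|\cdot(\varphi\circ f)$. Since $|P\varphi|=|T\varphi|$, the operator $P$ is bounded on $\mathcal X$. If $T$ is transitive, it has dense range, so $w\ne0$ a.e. by (F1).

**Normalization.** Let $h\in\mathcal X$ vanish nowhere. The space $\{\psi:h\psi\in\mathcal X\}$, with norm $\|h\psi\|$, is a separable Banach function space containing $1$. Multiplication by $h$ conjugates $T$ isometrically to the operator on this space with the same symbol $f$ and with weight $Th/h$. We call this *normalizing by $h$*.

When $1\in\mathcal X$, the space $L^\infty$ embeds continuously in $\mathcal X$, and it is dense by (F2).

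## 3. Recurrence produces a positive fixed vector

The following lemma produces an invariant function that is dominated, up to a uniformly small error, by finitely many translates of an average over a prescribed set of times.

**Lemma 3.1.** *Let $F$ be a nonsingular transformation of a σ-finite measure space $(Y,\rho)$. Let $E\subset Y$ be measurable, and let $D\subset\mathbb N$ have positive upper Banach density. Then there are $d>0$ and measurable functions $g,q:Y\to[0,1]$ such that:*

1. *$g$ is an a.e. limit of convex combinations of the functions $\chi_E\circ F^n$, $n\in D$;*
2. *$q\circ F=q$ and $q\ge d\,g$;*
3. *for every $t>0$ there is $k$ with $q\le t+\sum_{i=0}^k g\circ F^i$.*

*Proof.* We may assume that $\rho$ is a probability measure. Choose intervals $I_j\subset\mathbb N$ with $|I_j|\to\infty$ and $|D\cap I_j|/|I_j|\to d>0$. Fix a free ultrafilter $\mathfrak u$ on $\mathbb N$. For $M\subset\mathbb N$ put
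$$\delta(M)=\lim_{\mathfrak u}\frac{|M\cap I_j|}{|I_j|},\qquad Q(M)=\lim_{\mathfrak u}\frac1{|I_j|}\sum_{n\in M\cap I_j}\chi_E\circ F^n,$$
where the second limit is in the weak\* topology of $L^\infty(\rho)$. Both set functions are finitely additive, and $0\le Q(M)\le\delta(M)$.

Composition with $F$ is weak\* continuous, being the adjoint of $v\mapsto dF_*(v\rho)/d\rho$ on $L^1(\rho)$. Since $|I_j|\to\infty$, we obtain
$$\delta(M+1)=\delta(M),\qquad Q(M+1)=Q(M)\circ F .$$

Let $g=Q(D)/d$. This function lies in the weak closure in $L^2(\rho)$ of the convex hull of $\{\chi_E\circ F^n:n\in D\}$. It therefore lies in the norm closure, which gives (1).

Put $D_k=\bigcup_{i=0}^k(D+i)$ and $d_k=\delta(D_k)$. The numbers $d_k$ increase to some $d_\infty\le1$. The functions $Q(D_k)$ increase to a function $q\ge d\,g$, and
$$0\le q-Q(D_k)\le d_\infty-d_k .$$
Since $D_k+1\subset D_{k+1}$, we also have
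$$0\le Q(D_{k+1})-Q(D_k)\circ F\le d_{k+1}-d_k .$$
Letting $k\to\infty$ gives $q\circ F=q$, which proves (2). Finally,
$$Q(D_k)\le\sum_{i=0}^kQ(D+i)\le\sum_{i=0}^kg\circ F^i .$$
So (3) holds as soon as $d_\infty-d_k\le t$. ∎

**Proposition 3.2.** *Assume* (I) *or* (II). *If $T$ is reiteratively hypercyclic, then $P$ has a strictly positive fixed vector in $\mathcal X$.*

*Proof.* It suffices to prove the following claim.

> If $0<\mu(A)<\infty$ and $\chi_A\in\mathcal X$, then some nonnegative fixed vector of $P$ is not a.e. zero on $A$.

Indeed, let $(h_j)$ be dense in the cone of nonnegative fixed vectors, and put $h=\sum_j2^{-j}h_j/(1+\|h_j\|)$. By (F1), every vector of the cone vanishes on $\{h=0\}$. Every set of positive measure contains a set $A$ as in the claim, so $\{h=0\}$ is null.

To prove the claim, let $\varphi$ be a reiteratively hypercyclic vector. Put $\varphi_n=|T^n\varphi|=P^n|\varphi|$ and
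$$D=\{n:\|T^n\varphi-3\chi_A\|<\varepsilon\}.$$
This set has positive upper Banach density. By (F1), if $\varepsilon$ is small enough, then
$$\mu(A\cap\{\varphi_n>1\})\ge\mu(A)/2\qquad(n\in D).\tag{3.1}$$

*Case* (I). By (H3), we may also assume that $\mu(\{\varphi_n>1\}\setminus A)\le1$ for $n\in D$. Apply Lemma 3.1 with $F=f$ and $E=\{|\varphi|>1\}$, so that $\chi_E\circ f^n=\chi_{\{\varphi_n>1\}}$.

Fatou's lemma gives $\int g\,d\mu\le\mu(A)+1$. Bounded convergence and (3.1) give $\int_Ag\,d\mu\ge\mu(A)/2$. Hence, for some $t>0$, the invariant set $B=\{q>2t\}$ meets $A$ in positive measure.

Take $k$ as in (3). The set $C=\{g>t/(k+1)\}$ has finite measure, and $B\subset\bigcup_{i=0}^kf^{-i}(C)$. Therefore
$$\chi_B\le\sum_{i=0}^kT^i\chi_C\in\mathcal X,$$
and $\chi_B$ is the required fixed vector.

*Case* (II). We may assume that $w$ vanishes nowhere. On $Y=X\times(0,\infty)$, with the measure $\mu\otimes ds$, define
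$$F(x,s)=\bigl(f(x),\,s/|w(x)|\bigr),\qquad E=\{(x,s):s<|\varphi(x)|\}.$$
The map $F$ is nonsingular by Fubini's theorem, and $F^{-n}(E)=\{(x,s):s<\varphi_n(x)\}$.

For measurable $u\ge0$ on $Y$, write $\widehat u(x)=\int_0^\infty u(x,s)\,ds$. Then
$$\widehat{u\circ F}=|w|\cdot(\widehat u\circ f),\qquad \widehat{\chi_E\circ F^n}=\varphi_n .$$

Apply Lemma 3.1. By Fatou's lemma, $\widehat g\le\liminf\psi_j$, where the $\psi_j$ are convex combinations of the $\varphi_n$ with $n\in D$. These are bounded in norm, so $\widehat g\in\mathcal X$ by (F4).

By (3.1) and bounded convergence, the integral of $g$ over $A\times(0,1)$ is at least $\mu(A)/2$. Hence, for some $t>0$, the $F$-invariant set $B=\{q>2t\}$ meets $A\times(0,1)$ in positive measure.

The function $h=\widehat{\chi_B}$ satisfies $|w|\cdot(h\circ f)=h$ and is not a.e. zero on $A$. By (3), $t\chi_B\le\sum_{i=0}^kg\circ F^i$ for some $k$. Integrating in $s$ gives
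$$h\le t^{-1}\sum_{i=0}^kP^i\,\widehat g\in\mathcal X .$$
This proves the claim. ∎

## 4. Eigenvectors and the necessity of (S), (K), (N)

### 4.1. A spectral lemma

In this subsection assume that $|w|=1$. Then $T$ acts as a contraction on complex $L^\infty$. It is the adjoint of the operator $T_*v=df_*(wv\nu)/d\nu$ on $L^1(\nu)$.

Let $\mathbb B$ be the closed unit ball of $L^\infty$ with the weak\* topology. It is compact, it is metrizable by (F3), and $T:\mathbb B\to\mathbb B$ is continuous. For $v\in L^1(\nu)$ write $\ell_v(\psi)=\int\psi v\,d\nu$.

The truncation map
$$\tau:\mathcal X\to\mathbb B,\qquad\tau(\varphi)=\varphi/\max(1,|\varphi|),$$
is continuous by (F1). Because $|w|=1$, it satisfies $\tau\circ T=T\circ\tau$.

**Lemma 4.1.** *Let $m$ be a $T$-invariant Borel probability measure on $\mathbb B$. Let $y\in L^2(\nu)$, and let $\Lambda\subset\mathbb T$ be countable, possibly empty. Suppose that $\ell_y(e)=0$ whenever $e\in L^\infty$ and $Te=\lambda e$ with $\lambda\in\mathbb T\setminus\Lambda$.*

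*Then the spectral measure of $\ell_y$, for the isometry $U:H\mapsto H\circ T$ of $L^2(m)$, is carried by $\Lambda$. In particular, if $\Lambda=\varnothing$, then $\ell_y=0$ $m$-a.e.*

*Proof.* Extend $U$ to a unitary operator on a separable Hilbert space and apply the spectral theorem. We obtain a probability space $(\Theta,\sigma)$ with $L^2(\sigma)$ separable, a measurable function $\lambda:\Theta\to\mathbb T$, and a linear isometry $R:L^2(m)\to L^2(\sigma)$ such that $RU=\lambda R$.

The operator $J:L^1(\nu)\to L^2(\sigma)$ defined by $Jv=R\ell_v$ is bounded and satisfies $JT_*=\lambda J$. Hilbert spaces have the Radon–Nikodym property. So there is an a.e. unique bounded measurable $\Phi:X\to L^2(\sigma)$ with $Jv=\int v\,\Phi\,d\nu$.

Testing against vectors of $L^2(\sigma)$ shows that $JT_*v=\int v\,w\,(\Phi\circ f)\,d\nu$. By uniqueness,
$$w(x)\,\Phi(f(x))=\lambda\,\Phi(x)\qquad\text{for a.e. }x.$$

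Choose a jointly measurable $k\in L^2(\nu\otimes\sigma)$ with $\Phi(x)=k(x,\cdot)$ for a.e. $x$. By nonsingularity, also $\Phi(f(x))=k(f(x),\cdot)$ for a.e. $x$. By Fubini's theorem, for a.e. $\theta$ the function $k_\theta=k(\cdot,\theta)$ belongs to $L^2(\nu)$ and satisfies
$$w\cdot(k_\theta\circ f)=\lambda(\theta)k_\theta,\qquad (Jy)(\theta)=\int k_\theta\,y\,d\nu .$$

For such $\theta$, the function $|k_\theta|$ is $f$-invariant. So the bounded functions $k_\theta\chi_{\{|k_\theta|\le N\}}$ satisfy the same eigenvalue equation. If $\lambda(\theta)\notin\Lambda$, they are annihilated by $\ell_y$, and letting $N\to\infty$ gives $(Jy)(\theta)=0$.

The spectral measure of $\ell_y$ is $\lambda_*(|Jy|^2\sigma)$, so it is carried by $\Lambda$. Its total mass is $\|\ell_y\|_{L^2(m)}^2$, which gives the last assertion. ∎

### 4.2. Proof of (a)⇒(e)

Transitivity is clear. Normalize by the vector given by Proposition 3.2, so that $1\in\mathcal X$ and $|w|=1$. Suppose that a nonzero continuous functional $x^*$ on $\mathcal X_{\mathbb C}$ annihilates all unimodular eigenvectors.

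By (F2), $\gamma(A)=x^*(\chi_A)$ defines a complex measure with $\gamma\ll\mu$. It is nonzero because simple functions are dense. Replace $\nu$ by the probability measure proportional to $\nu+|\gamma|$. Then $y=d\gamma/d\nu$ is bounded, and $x^*=\ell_y$ on $L^\infty$.

Choose $A$ with $c=|\gamma(A)|>0$. The set
$$V=\{\psi\in\mathcal X:|\ell_y(\tau\psi)|>c/2\}$$
is open and contains $\chi_A$. Let $\varphi$ be reiteratively hypercyclic. There are $d>0$ and intervals $I_j$ with $|I_j|\to\infty$ such that $T^n\varphi\in V$ for at least $d|I_j|$ values of $n\in I_j$.

Let $m$ be a weak cluster point of the probability measures
$$\frac1{|I_j|}\sum_{n\in I_j}\delta_{T^n\tau\varphi}$$
on $\mathbb B$. Then $m$ is $T$-invariant and $\int|\ell_y|\,dm\ge cd/2$. This contradicts Lemma 4.1 with $\Lambda=\varnothing$. ∎

### 4.3. Proof of (e)⇒(f)

Neither (I) nor (II) is used here. Choose eigenvectors $u_j$ of norm one with dense span, where $Tu_j=\lambda_ju_j$ and $\lambda_j\in\mathbb T$.

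*Condition* (S). Since $w\ne0$ a.e., the sets $\{u_j\ne0\}$ are invariant. They cover $X$ by (F1). Hence (S) holds with
$$X_k=\{u_k\ne0\}\setminus\bigcup_{j<k}\{u_j\ne0\},\qquad h=\sum_k2^{-k}\chi_{X_k}u_k .$$

*Condition* (K). Let $\mathcal K$ be the σ-algebra generated by the eigenfunctions of $f$ and the null sets. The function $e_{jk}=\chi_{X_k}u_j/h$ satisfies $e_{jk}\circ f=\lambda_j\overline{\lambda_k}\,e_{jk}$. Its truncations $e_{jk}\chi_{\{|e_{jk}|\le N\}}$ are therefore eigenfunctions of $f$.

It follows that each $u_j/h$ is $\mathcal K$-measurable. By density and (F1), so is $\varphi/h$ for every $\varphi\in\mathcal X_{\mathbb C}$. Taking $\varphi=h\chi_A$ gives $\mathcal K=\mathcal B$.

*Condition* (N). This step uses only (S) and transitivity. Suppose that $\rho\ll\mu$ is an $f$-invariant probability measure, and put
$$\Gamma(\varphi)=\int\min(1,|\varphi/h|)\,d\rho .$$
This function is continuous on $\mathcal X$ by (F1). It is $T$-invariant, because $|T\varphi/h|=|\varphi/h|\circ f$. But $\Gamma(0)=0$ and $\Gamma(|h|)=1$, which contradicts transitivity. ∎

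## 5. Construction of the ergodic measure

**Lemma 5.1.** *Let $S$ be a homeomorphism of a compact metric space. Let $\eta,\bar\eta$ be Borel probability measures with $S_*\eta\ll\eta$ and $S_*\bar\eta=\bar\eta$. If $\eta$ and $\bar\eta$ are not mutually singular, then there is an $S$-invariant probability measure absolutely continuous with respect to $\eta$.*

*Proof.* Write $\eta=r\bar\eta+\eta_s$ with $\eta_s\perp\bar\eta$. Put $L=\{r>0\}$ and $\beta=\bar\eta|_L$. Then $\beta\ne0$ and $\beta\ll\eta$.

The measure $S_*\beta=\bar\eta|_{S(L)}$ is absolutely continuous with respect to both $\eta$ and $\bar\eta$. It is therefore carried by $L$, that is, $\bar\eta(S(L)\setminus L)=0$. Since $\bar\eta(S(L))=\bar\eta(L)$, we get $S_*\beta=\beta$. Now normalize $\beta$. ∎

**Proof that (f) implies (d) and (e).** Again, neither (I) nor (II) is used.

It suffices to treat complex scalars. In the real case, the map $\operatorname{Re}:\mathcal X_{\mathbb C}\to\mathcal X$ is a continuous surjection commuting with $T$. It sends ergodic measures with full support to measures with the same properties.

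Normalize by the function $h$ in (S). Then $1\in\mathcal X$, and $w=\lambda_k$ on $X_k$. We index the partition by $\mathbb N$, allowing empty sets.

**Step 1: a compact model.** By (K) and (F3), there are eigenfunctions $e_1,e_2,\dots$ of $f$ that generate $\mathcal B$, with $|e_j|\le1$ and $e_j\circ f=\alpha_je_j$. Let $\overline{\mathbb D}$ be the closed unit disc, and put
$$Z=\overline{\mathbb D}^{\,\mathbb N},\qquad \pi=(e_j)_j:X\to Z,\qquad \eta=\pi_*\nu .$$

Let $G$ be the closed subgroup of $\mathbb T^{\mathbb N}\times\mathbb T^{\mathbb N}$ generated by $a=((\alpha_j)_j,(\lambda_k)_k)$. Denote its Haar probability measure by $dg$. The rotation $g\mapsto ag$ is ergodic, since $a$ generates a dense subgroup.

An element $g=(g',g'')\in G$ acts on $Z$ by $gz=(g'_jz_j)_j$. Then $\pi\circ f=a\pi$, and hence $a_*\eta\ll\eta$.

For $u\in C(Z)$, define $\xi_u:G\to\mathcal X$ by
$$\xi_u(g)(x)=g''_k\,u(g\pi(x))\qquad(x\in X_k).$$
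The map $\xi_u$ depends linearly on $u$, and it is continuous on $G$ by (F2). Since the sets $X_k$ are invariant,
$$T\xi_u(g)=\xi_u(ag),\qquad \xi_u(1)=u\circ\pi .\tag{5.1}$$

**Step 2: the measures $\eta$ and $\bar\eta=\int_Gg_*\eta\,dg$ are mutually singular.** The measure $\bar\eta$ is $a$-invariant. If the assertion failed, Lemma 5.1 would give an $a$-invariant probability measure $\beta\ll\eta$. Put
$$\rho=\Bigl(\frac{d\beta}{d\eta}\circ\pi\Bigr)\nu .$$
Then $\pi_*\rho=\beta=a_*\beta=\pi_*f_*\rho$. Thus $\rho$ and $f_*\rho$ agree on the σ-algebra generated by $\pi$. Both are absolutely continuous with respect to $\mu$, so they agree on $\mathcal B$. This contradicts (N).

**Step 3: prescribing the value at the identity.** We show that for every $\psi\in L^\infty$ there are $u_n\in C(Z)$ such that
$$\xi_{u_n}(1)\to\psi\ \text{ in }\mathcal X,\qquad\int_G\|\xi_{u_n}(g)\|^2\,dg\to0 .\tag{5.2}$$

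Write $\psi=v\circ\pi$, where $v$ is Borel and $|v|\le M$. By Step 2, there is a Borel set $L\subset Z$ with $\eta(L)=1$ and $\bar\eta(L)=0$. Choose $u_n\in C(Z)$ with $|u_n|\le M$ and $u_n\to v\chi_L$ in $L^1(\eta+\bar\eta)$.

Then $u_n\circ\pi\to\psi$ in $L^1(\nu)$, and hence in $\mathcal X$ by (F2). Moreover,
$$\int_G\|\xi_{u_n}(g)\|_{L^1(\nu)}\,dg=\int_Z|u_n|\,d\bar\eta\to0 .$$

By (F2), for each $\varepsilon>0$ there is $\delta>0$ such that $|\varphi|\le M$ and $\|\varphi\|_{L^1(\nu)}<\delta$ imply $\|\varphi\|<\varepsilon$. So the functions $g\mapsto\|\xi_{u_n}(g)\|$ tend to $0$ in Haar measure. They are bounded by $M\|1\|$, and (5.2) follows.

**Step 4: Baire category.** Let $\mathcal M$ be the closure of $\{\xi_u:u\in C(Z)\}$ in the Bochner space $L^2(G;\mathcal X)$. By (5.1), every $\xi\in\mathcal M$ satisfies $T\xi(g)=\xi(ag)$ for a.e. $g$.

For an open ball $V\subset\mathcal X$, put
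$$\mathcal O_V=\Bigl\{\xi\in\mathcal M:\int_G\operatorname{dist}\bigl(\xi(g),\mathcal X\setminus V\bigr)\,dg>0\Bigr\}.$$
This is an open subset of $\mathcal M$. It consists of those $\xi$ for which $\xi^{-1}(V)$ has positive Haar measure.

The set $\mathcal O_V$ is also dense. Given $u\in C(Z)$, choose $\psi\in L^\infty$ with $\xi_u(1)+\psi\in V$, and take $u_n$ as in (5.2). Then $\xi_{u+u_n}\to\xi_u$ in $\mathcal M$, and $\xi_{u+u_n}(1)\in V$ for large $n$. For such $n$, the continuous map $\xi_{u+u_n}$ sends a neighbourhood of $1$ into $V$. It therefore belongs to $\mathcal O_V$.

By Baire's theorem, some $\xi\in\mathcal M$ lies in $\mathcal O_V$ for every $V$ in a countable base of balls. The measure $m=\xi_*(dg)$ has full support. The system $(\mathcal X,m,T)$ is a factor of the ergodic rotation on $G$, so $m$ is invariant and ergodic. This proves (d), and in particular transitivity.

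**Step 5: the eigenvectors span.** The product of $\chi_{X_k}$ with a monomial in the functions $e_j,\overline{e_j}$ is either zero or a unimodular eigenvector of $T$. By (F2) and the Stone–Weierstrass theorem, the closed span of these products contains $u\circ\pi$ for every $u\in C(Z)$. By (5.2) it contains $L^\infty$, so it equals $\mathcal X$. This proves (e). ∎

The proof of Theorem 1.1 is complete.

## 6. Proofs of the corollaries

*Proof of Corollary 1.2.* Every periodic vector is a finite sum of eigenvectors whose eigenvalues are roots of unity. So chaos implies (e), hence (d), hence (c). For the second statement, an ergodic invariant measure for an invertible $T$ is also one for $T^{-1}$. ∎

*Proof of Corollary 1.3.* One direction is Corollary 1.2. For the other, let $T$ be frequently hypercyclic. By Proposition 3.2, $P$ has a strictly positive fixed vector $h_0$.

Define a unimodular function $\omega$ recursively on the sets $f^n(W)$, by $\omega=1$ on $W$ and $\omega\circ f=\omega|w|/w$. Then $h=\omega h_0\in\mathcal X$ satisfies $Th=h$.

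For measurable $A\subset W$, $n\in\mathbb Z$ and $N\ge1$, the vector
$$h\sum_{j\in\mathbb Z}\chi_{f^{n+jN}(A)}$$
is fixed by $T^N$. By (F2), it tends to $h\chi_{f^n(A)}$ as $N\to\infty$. These limits span a dense subspace, again by (F2). The periodic vectors form a linear subspace, so they are dense. ∎

*Proof of Corollary 1.4.* Condition (S) holds with $h=1$. The characters of $X$ are eigenfunctions of $f$ and generate the Borel σ-algebra, so (K) holds. Transitivity implies (N) by §4.3, and (N) then implies frequent hypercyclicity by Theorem 1.1. So these three properties are equivalent.

If $a$ generates a dense subgroup, Haar measure is the only $f$-invariant probability measure. Hence (N) holds when $\mu$ is singular to Haar measure. Otherwise (N) fails, by Lemma 5.1.

An odometer is such a translation, and its Haar measure is the product of the uniform measures. The displayed formula is Kakutani's criterion [18] for the mutual singularity of two product measures. ∎

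## 7. Examples

### 7.1. Chaos cannot be added to Theorem 1.1

**Proposition 7.1.** *Let $f(x)=x+\alpha$ be an irrational rotation of $\mathbb R/\mathbb Z$. There is a probability measure $\mu$ such that, for every $1\le p<\infty$, the operator $T_f$ on $L^p(\mu)$ is invertible and frequently hypercyclic, but not chaotic.*

*Proof.* Choose positive integers $n_k\equiv1\pmod{k!}$ such that $n_k\alpha$ is within $4^{-k}$ of an integer. This is possible because $k!\,\alpha$ is irrational.

Let $\mathbb P$ be the fair coin measure on $\{0,1\}^{\mathbb N}$, and put
$$\kappa(\epsilon)=\sum_k\epsilon_kn_k\alpha\in\mathbb R/\mathbb Z,\qquad\mu_0=\kappa_*\mathbb P,\qquad\mu=\frac13\sum_{n\in\mathbb Z}2^{-|n|}(f^n)_*\mu_0 .$$
Since $(f^{\pm1})_*\mu\le2\mu$, the operator $T_f$ is bounded and invertible.

For each $k$, the range of $\kappa$ is covered by $2^k$ arcs of length $4^{-k}$. So $\mu$ is singular to Lebesgue measure, and $T_f$ is frequently hypercyclic by Corollary 1.4.

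Let $e\in L^p(\mu)$ be a nonzero complex function with $e\circ f=\lambda e$, where $\lambda$ is a root of unity. Then $e$ is not $\mu_0$-a.e. zero, since otherwise it would vanish $(f^n)_*\mu_0$-a.e. for every $n$. Thus $\tilde e=e\circ\kappa$ is a nonzero element of $L^1(\mathbb P)$.

Let $s_k$ flip the $k$-th coordinate. For large $k$ we have $\tilde e\circ s_k=\lambda^{n_k}\tilde e=\lambda\tilde e$ on $\{\epsilon_k=0\}$. Hence
$$|\lambda-1|\int_{\{\epsilon_k=0\}}|\tilde e|\,d\mathbb P\le\|\tilde e\circ s_k-\tilde e\|_1 .$$
Approximating $\tilde e$ by functions of finitely many coordinates shows that the right side tends to $0$, while the integral tends to $\|\tilde e\|_1/2$. So $\lambda=1$.

Every periodic vector of $T_f$ is therefore fixed. Since $T_f\ne I$, the periodic vectors are not dense. ∎

### 7.2. Ergodicity in (d) cannot be strengthened to weak mixing

Let $f$ be the dyadic odometer on $\{0,1\}^{\mathbb N}$, with $\mu=(\frac23\delta_0+\frac13\delta_1)^{\otimes\mathbb N}$. The map $f^{-1}$ replaces an initial word $0^j1$ by $1^j0$, which multiplies measure by $2^{1-j}\le2$. So $T=T_f$ is bounded on complex $L^2(\mu)$, with $\|T\|\le\sqrt2$.

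**Proposition 7.2.** *This operator has an ergodic measure with full support, but each of its weakly mixing invariant probability measures is a point mass.*

*Proof.* The first assertion follows from Corollary 1.4 and Theorem 1.1.

The map $f^{2^k}$ fixes the first $k$ digits and acts as $f$ on the others. Hence $\|T^{2^k}\|\le\sqrt2$. Testing on cylinder functions then shows that $T^{2^k}\to I$ strongly.

Every eigenvalue $\lambda$ therefore satisfies $\lambda^{2^k}\to1$. Since $1$ is a repelling fixed point of $z\mapsto z^2$, this forces $\lambda^{2^k}=1$ for some $k$. So $T$ has only countably many eigenvalues.

Let $m$ be a weakly mixing invariant measure. Then $\tau_*m$ is weakly mixing on $\mathbb B$. By Lemma 4.1, each $\ell_y$ with $y\in L^2(\mu)$ has purely atomic spectral measure, so it is $\tau_*m$-a.e. constant. Using a dense sequence of functions $y$, we find that $\tau(\varphi)$ is $m$-a.e. constant.

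The same argument applies to $\tau(\varphi/N)$ for each $N\ge1$. Since $N\tau(\varphi/N)\to\varphi$, the measure $m$ is a point mass. ∎

Ergodic Gaussian measures are weakly mixing, so the measure in Theorem 1.1 cannot in general be Gaussian. Ergodic operators that are not ergodic in the Gaussian sense were found earlier, in a different class, in [17].

### 7.3. None of (S), (K), (N) can be omitted

The unweighted shift on $\ell^p(\mathbb Z)$ satisfies (K) and (N), but not (S). An irrational rotation with Lebesgue measure satisfies (S) and (K), but not (N).

For (K), let $f$ be the odometer of §7.2, and let $s$ be a nontrivial two-sided Bernoulli shift on a probability space $Y$. Consider $T=T_{f\times s}$ on $L^2(X\times Y)$. Condition (A2) passes from $f$ to $f\times s$ by taking products with $Y$, so $T$ is transitive by [1]. Condition (S) holds with $h=1$, and (N) follows from §4.3.

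The operators $T^{2^k}$ are uniformly bounded. Testing on product functions shows that they converge weakly to the conditional expectation onto the first coordinate. An eigenfunction $e$ satisfies $T^{2^k}e=\lambda^{2^k}e$. Passing to a subsequence, its conditional expectation equals $\zeta e$ for some $\zeta\in\mathbb T$.

Thus every eigenfunction depends only on the first coordinate, and (K) fails. This transitive composition operator on a probability space is not even reiteratively hypercyclic.

## References

1. F. Bayart, U. B. Darji, B. Pires, *Topological transitivity and mixing of composition operators*, J. Math. Anal. Appl. 465 (2018); arXiv:1610.00863.
2. F. Bayart, S. Grivaux, *Frequently hypercyclic operators*, Trans. Amer. Math. Soc. 358 (2006).
3. F. Bayart, S. Grivaux, *Invariant Gaussian measures for operators on Banach spaces and linear dynamics*, Proc. London Math. Soc. 94 (2007).
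4. F. Bayart, É. Matheron, *On the dynamics of composition operators: supercyclicity, odometers and translations*, arXiv:2605.23736.
5. F. Bayart, I. Z. Ruzsa, *Difference sets and frequently hypercyclic weighted shifts*, Ergodic Theory Dynam. Systems 35 (2015).
6. N. C. Bernardes Jr., A. Bonilla, J. V. A. Pinto, *On the dynamics of weighted composition operators II*, arXiv:2512.06425.
7. J. Bès, Q. Menet, A. Peris, Y. Puig, *Recurrence properties of hypercyclic operators*, Math. Ann. 366 (2016).
8. D. Bongiorno, E. D'Aniello, U. B. Darji, L. Di Piazza, *Linear dynamics induced by odometers*, Proc. Amer. Math. Soc. 150 (2022).
9. S. Charpentier, K. Grosse-Erdmann, Q. Menet, *Chaos and frequent hypercyclicity for weighted shifts*, arXiv:1911.09186.
10. J. Choe, H. Ju, *Dynamics of composition operators on Banach space of measurable functions*, arXiv:2612.14372.
11. U. B. Darji, D. Gomes, R. Varão, *Dynamics of composition operators induced by odometers*, arXiv:2601.19678.
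12. U. B. Darji, B. Pires, *Chaos and frequent hypercyclicity for composition operators*, Proc. Edinb. Math. Soc. 64 (2021); arXiv:2009.13713.
13. E. Flytzanis, *Unimodular eigenvalues and linear chaos in Hilbert spaces*, Geom. Funct. Anal. 5 (1995).
14. D. Gomes, K.-G. Grosse-Erdmann, *Kitai's criterion for composition operators*, J. Math. Anal. Appl. (2025).
15. S. Grivaux, A. López-Martínez, *Recurrence properties for linear dynamical systems: an approach via invariant measures*, arXiv:2203.03027.
16. S. Grivaux, É. Matheron, *Invariant measures for frequently hypercyclic operators*, Adv. Math. 265 (2014).
17. S. Grivaux, É. Matheron, Q. Menet, *Linear dynamical systems on Hilbert spaces: typical properties and explicit examples*, Mem. Amer. Math. Soc. 269 (2021).
18. S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948).
19. J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.
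20. Q. Menet, *Linear chaos and frequent hypercyclicity*, Trans. Amer. Math. Soc. 369 (2017).
21. Q. Menet, *Inverse of frequently hypercyclic operators*, J. Inst. Math. Jussieu 21 (2022).
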